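\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{teoNon}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{Div}}
\title{Calder\'on--Zygmund estimates for diffusion operators with an arbitrary shear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the profiles $U\in L^1_{loc}(\R;\R^n)$ for which
\[
D_t+U(y)\cdot\nabla_x-\nu\Delta
\]
satisfies the $L^p$ gradient estimate, globally in time and uniformly in $\nu>0$. The condition is a reverse H\"older inequality for the primitive of $U$, modulo affine functions. It also characterizes the corresponding estimate for the Kolmogorov operator $D_t+U(y)\cdot\nabla_x-D_{yy}$, which need not be hypoelliptic. The estimate holds for all $1<p<\infty$ if $U$ is monotone, convex, or periodic and analytic. It fails for all $p\ne2$ for some smooth periodic $U$.
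\end{abstract}

\section{Introduction}

This paper is about $L^p$ gradient estimates for the operators
\[
\mathcal A_\nu=D_t+U(y)\cdot\nabla_x-\nu\Delta,\qquad \mathcal A=D_t+U(y)\cdot\nabla_x-D_{yy}
\]
in $\R^{n+2}=\{(t,x,y): t,y\in\R,\ x\in\R^n\}$. Here $\nu>0$, the operators $\nabla$ and $\Delta$ act on $(x,y)$, and $U:\R\to\R^n$ is only locally integrable. The first operator governs a passive scalar in a shear flow. The second is the Kolmogorov operator with a general transport field.

The drift does not enter the energy identity. If $\lambda>0$, the solution of $(\lambda+\mathcal A_\nu)u=\operatorname{div}F$ therefore satisfies $\nu\|\nabla u\|_2\le\|F\|_2$, whatever $U,\nu,\lambda$ are. The problem is to decide for which $U$ such a bound survives in $L^p$. Perturbation arguments cannot decide it, since they need the drift to be small compared with the diffusion.

\medskip
The answer is given by the next statement, proved as Theorem \ref{main}. Solutions are the finite energy solutions of Section \ref{Lp}, the data lie in $L^2\cap L^p$, and $\av{f}_{p,I}=(|I|^{-1}\int_I|f|^p)^{1/p}$.

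\begin{teoNon}
Let $U\in L^1_{loc}(\R;\R^n)$, $\Psi'=U$, $1<p<\infty$ and $p^*=\max\{p,p'\}$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that $\nu\|\nabla u\|_p\le C\|F\|_p$ whenever $\nu,\lambda>0$ and $(\lambda+\mathcal A_\nu)u=\operatorname{div}F$.
\item[(ii)] There is $C$ such that $\|D_yu\|_p\le C\|F\|_p$ whenever $\lambda>0$ and $(\lambda+\mathcal A)u=D_yF$.
\item[(iii)] There is $K$ such that, for all $\xi\in\R^n$, all real affine functions $\ell$ and all bounded intervals $I$,
\begin{equation}\label{RHpar}
\av{\xi\cdot\Psi-\ell}_{p^*,I}\le K\av{\xi\cdot\Psi-\ell}_{2,3I}.
\end{equation}
\end{itemize}
\end{teoNon}

Condition \eqref{RHpar} arises as follows. After a Fourier transform in $(t,x)$, the derivative of a solution $v$ of the homogeneous equation contains a term $i(\xi\cdot\Psi-\ell)v$. The energy controls this term in $L^2$, whereas the estimate asks for it in $L^p$.

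The condition is not a smoothness assumption. For $n=1$ it holds with an absolute constant for all monotone profiles, including those with jumps or flat parts, and it holds for Weierstrass functions. It fails for every $p\ne2$ if $0\ne U\in C_c^\infty(\R)$ has zero integral. For $\Psi=(1+y^2)^{-\beta/2}$, $0<\beta<1/2$, it holds exactly when $\beta<1/p<1-\beta$.

\medskip
Earlier $L^p$ results require a nondegenerate drift or depend on its size. For $U(y)=y$ the theory is complete: see \cite{Bou,BCLP,CZ,HMP} and, for data in divergence form, \cite{DY,AN}. Local estimates for smooth fields under H\"ormander's condition go back to \cite{RS}, and nonlinear drifts with nondegenerate Jacobian are treated in \cite{Men}. For a general transport field, Zhu \cite{Zhu} proves local boundedness under a nondegeneracy condition, and H\"older continuity for $C^1$ fields with invertible derivative. The higher integrability results for divergence free drifts in \cite{FP,KV} depend on a critical norm of the drift, so they are not uniform in $\nu$. The $L^2$ distance of $\Psi$ from affine functions was used by Wei \cite{Wei} to estimate rates of enhanced dissipation.

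To our knowledge, no necessary and sufficient condition for (i) or (ii) was known, and neither estimate was known for general monotone or rough profiles. Unlike the kinetic papers just cited, we treat a single variable $y$. We do not consider estimates for second derivatives.

\medskip
For the proof we regard $t$ as one more tangential variable and study
\begin{equation}\label{defL}
\mathcal L=-D_{yy}-\operatorname{Tr}(QD^2_x)+b(y)\cdot\nabla_x\quad\text{in }\R^N\times\R,
\end{equation}
where $b\in L^1_{loc}(\R;\R^N)$ and $Q$ is a constant symmetric nonnegative matrix. The Fourier transform in $x$ turns the drift into an imaginary potential. Square function estimates for one-dimensional operators with complex potentials can be obtained by domination with positive operators, as in \cite{MNS}. In that paper the argument ends with the operator-valued Mikhlin theorem, whose hypotheses fail here already for $U(y)=y$.

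We use instead a Littlewood--Paley decomposition in $x$ which depends on $y$, and a factorization
\[
G(y,z)=\psi(y)^{-1}\,\Gamma(y,z)\,\psi(z)^{-1}
\]
of the Green function, coming from Brownian motion (compare \cite{IM}). As functions of the frequency, $\psi$ is a L\'evy exponent and $|y-z|\Gamma$ is the Fourier transform of a difference of probability measures. This gives an estimate of Hardy type for every $b$, Proposition \ref{hardy}. The reverse H\"older condition is needed only to pass from it to $D_yu$. Our critical radius is modelled on Shen's \cite{Shen}. Decompositions adapted to nested ellipsoids appear in \cite{CCVWW}, and the iteration in Lemma \ref{Gamma} is that of \cite{NSW,DR}.

\medskip
Section 2 deals with the one-dimensional operator, and Section 3 with the multipliers built from its Green function. Sufficiency and necessity are proved in Section 4. Section 5 contains the theorem above, an application to measurable diffusion matrices, and the examples. The tools from harmonic analysis are collected in Appendix A.

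\bigskip\noindent\textbf{Notation.} We write $I(y,r)=(y-r,y+r)$. The interval $3I$ is concentric with $I$ and three times as long, and $f_I$ is the mean of $f$ over $I$. The Fourier transform in $x$ is $\hat u(\xi,y)$, and $W$ is a primitive of $b$. The norm of $L^r(\ell^2)$ is $\|(f_j)\|_r=\|(\sum_j|f_j|^2)^{1/2}\|_r$. A sequence of operators $(T_j)$ is called \emph{regular} if $\|(T_jf_j)\|_r\le C\|(f_j)\|_r$ for every $1<r<\infty$, with $C=C(N,r)$. Constants never depend on $Q$, and depend on $b$ only through the constant in a reverse H\"older condition.

\section{The 1-dimensional operator $-D_{yy}+q+i\xi\cdot b$}

For $q>0$ and $\xi\in\R^N$ set $V=q+i\xi\cdot b$ and $L=L_{q,\xi}=-D_{yy}+V$. A solution of $Lv=0$ belongs to $W^{2,1}_{loc}$ and satisfies
\begin{equation}\label{convex}
(|v|^2)''=2|v'|^2+2q|v|^2 .
\end{equation}

\begin{prop}\label{L2}
For $F,h\in L^2(\R)$ the equation $Lv=F'+h$ has a unique solution $v\in H^1(\R)$, and
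\[
\|v'\|_2^2+q\|v\|_2^2\le\|F\|_2^2+q^{-1}\|h\|_2^2 .
\]
The solution depends weakly continuously on $(q,\xi)$. The adjoint of the map $(F,h)\mapsto(-v',v)$ is the same map for $L_{q,-\xi}$.
\end{prop}
\begin{proof}
By \eqref{convex}, a square integrable solution of $Lv=0$ vanishes. The Lax--Milgram lemma solves the Dirichlet problem in $(-m,m)$, with the stated bound and adjoint. Weak convergence in $H^1$ implies locally uniform convergence, so we may let $m\to\infty$ in the equation. The same compactness and uniqueness give the continuity.
\end{proof}

Given an interval $I$, put $w_I=\xi\cdot(W-W_I)$ and $\sigma=v'+F-iw_Iv$. The equation $Lv=F'+h$ is equivalent to
\begin{equation}\label{system}
\binom{v}{\sigma}'=\begin{pmatrix}iw_I&1\\ q+w_I^2&-iw_I\end{pmatrix}\binom v\sigma+\binom{-F}{iw_IF-h}.
\end{equation}
We denote by $S(y,\cdot)$ the function which vanishes at $y$, solves $Lv=0$ on both sides of $y$, and has right derivative $1$ and left derivative $-1$ there.

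\subsection{The critical radius}

From here to Proposition \ref{local} we assume that $Q$ is positive definite and that $q=Q\xi\cdot\xi$. For a bounded interval $I$, the formula
\[
|\xi|_I^2=|I|\int_I|w_I|^2\,dy+|I|^2\,|Q^{1/2}\xi|^2
\]
defines a Hilbert norm on $\R^N$ and on $\C^N$. The mean minimizes the $L^2$ distance from constants, so
\begin{equation}\label{mono}
|\xi|_I^2\le\frac{|I|}{|J|}\,|\xi|_J^2\qquad\text{if }I\subset J.
\end{equation}

\begin{lem}\label{formula}
There is an absolute constant $\eps\in(0,1/4)$ with the following property. Let $r=|I|$ and $|\xi|_I<4\eps$. Every solution of $Lv=F'+h$ in $I$ satisfies, for $y\in I$,
\[
\binom{v(y)/r}{\sigma(y)}=\frac1r\int_I\Big[\kappa_1\,\frac{v}{r}+\kappa_2\,r(h-iw_IF)+\kappa_3\,F\Big]dz .
\]
The $\C^2$-valued kernels $\kappa_i(y,z,\xi)$ are holomorphic in $\{\xi\in\C^N:|\xi|_I<4\eps\}$ and are bounded there by an absolute constant. If $y,z$ are the endpoints of $I$, then $|r/S(y,z)-1|\le C|\xi|_I$.
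\end{lem}
\begin{proof}
By scaling let $I=(0,1)$. The functions $w_I$, $w_I^2$, $q$ are polynomials in $\xi$ and are $O(|\xi|_I)$ in $L^1(I)$. By Gronwall's lemma the fundamental matrix of \eqref{system} is holomorphic in $\xi$, and
\[
\Phi(z,y)=\begin{pmatrix}1&z-y\\0&1\end{pmatrix}+O(|\xi|_I).
\]
Since $S(0,1)=\Phi_{12}(1,0)$, the last claim follows; the case $y=1$, $z=0$ is symmetric.

Express $v(z)$ through $v(y)$ and $\sigma(y)$ by variation of constants, and integrate over $I$ against $1$ and $z-1/2$. This gives a linear system for $(v(y),\sigma(y))$ with matrix
\[
\begin{pmatrix}1&1/2-y\\0&1/12\end{pmatrix}+O(|\xi|_I).
\]
For small $\eps$ its inverse is bounded and holomorphic, and solving the system gives the formula.
\end{proof}

For real $\xi\neq0$ we define the \emph{critical radius} $\rho(y)=\rho(y,\xi)$ by $|\xi|_{I(y,\rho(y))}=\eps$. By \eqref{mono} it exists and is unique.

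\begin{lem}\label{lower}
Let $I=I(y,\rho(y))$. If $v\in H^1(I)$, $v(y)=1$ and $Lv=\gamma\delta_y$ in $I$, then
\[
|\gamma|+\int_I\big(|v'|^2+q|v|^2\big)\ge c/\rho(y)
\]
with an absolute constant $c>0$.
\end{lem}
\begin{proof}
Scale so that $|I|=1$, and call $\eta$ the left hand side. We may assume $\eta\le1/4$. Then $|v-1|\le\sqrt\eta$ and $q\le4\eta$. The function $\sigma=v'-iw_Iv$ has derivative $qv-iw_Iv'-\gamma\delta_y$, so its oscillation is at most $C\sqrt\eta$. The identity $iw_I=v'-\sigma-iw_I(v-1)$ shows that $w_I$ is within $C\sqrt\eta$ of a constant in $L^2(I)$. As $w_I$ has mean zero, $\eps^2=\|w_I\|_{L^2(I)}^2+q\le C\eta$.
\end{proof}

\subsection{The Green function}

\begin{prop}\label{green}
For $\xi\ne0$ the operator $L^{-1}$ has kernel
\[
G(y,z)=\psi(y)^{-1}\,\Gamma(y,z)\,\psi(z)^{-1},\qquad\Gamma=\frac{1-R}{S},
\]
where $\operatorname{Re}\psi>0$, and $R$ and $S$ are symmetric in $(y,z)$. As functions of $\xi$,
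\[
|y-z|/S(y,z),\qquad R(y,z),\qquad e^{-s\psi(y)}\quad(s>0)
\]
are Fourier transforms of probability measures on $\R^N$.
\end{prop}
\begin{proof}
Let $B$ be the Brownian motion with generator $D_{yy}$, let $T_y$ be its hitting time of $y$, and put $e(T)=\exp(-\int_0^TV(B_s)\,ds)$. The integral is finite by the occupation formula. For each path, $\xi\mapsto e(T)$ is the Fourier transform of a Gaussian probability measure. By the It\^o--Tanaka formula, a solution of $Lv=0$ in a bounded interval with exit time $T$ satisfies $v(s)=\mathsf E_s[e(T)v(B_T)]$.

By \eqref{convex}, $S(y,z)\ne0$ for $z\ne y$. For $y<s<z$ we obtain
\[
S(y,s)/S(y,z)=\mathsf E_s[e(T_z);\,T_z<T_y].
\]
Divide by $s-y$ and let $s\to y$. It follows that $1/S(y,z)$ is positive definite in $\xi$. It is continuous and equals $1/(z-y)$ at $\xi=0$, so Bochner's theorem applies.

Set $P(z,y)=\mathsf E_z\,e(T_y)$. This is the Fourier transform of a probability measure, and $|P(z,y)|\le e^{-\sqrt q|z-y|}$. On each side of $y$, $P(\cdot,y)$ is the limit of the solutions which equal $1$ at $y$ and vanish at a distant point. Hence it is such a solution itself, with value $1$ at $y$.

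Since $S(y,\cdot)$ is unbounded on both sides, the solutions bounded at $\pm\infty$ are the multiples of a single function $\phi_\pm$. Thus $\phi_\pm$ never vanish, and $P(z,y)=\phi_\pm(z)/\phi_\pm(y)$ for $\pm(z-y)\ge0$. Put $\psi=\phi_-'/\phi_--\phi_+'/\phi_+$. Then $LP(\cdot,y)=\psi(y)\delta_y$, and integration of \eqref{convex} gives
\begin{equation}\label{Repsi}
\operatorname{Re}\psi(y)=\int_\R\big(|D_zP(z,y)|^2+q|P(z,y)|^2\big)dz>0.
\end{equation}
The Wronskian is $\mathcal W=\psi\phi_-\phi_+$, and for $y<z$
\[
G(y,z)=\frac{\phi_-(y)\phi_+(z)}{\mathcal W},\qquad S(y,z)=S(z,y)=\frac{\phi_+(y)\phi_-(z)-\phi_-(y)\phi_+(z)}{\mathcal W}.
\]
This is the stated factorization, with $R(y,z)=P(y,z)P(z,y)$.

Finally, $\psi(y)$ is continuous in $\xi$, because the one-sided derivatives of $P(\cdot,y)$ at $y$ are determined by $P(y\pm1,y)$. Moreover
\[
\psi(y)=\lim_{\delta\to0^+}\delta^{-1}\big(2-P(y+\delta,y)-P(y-\delta,y)\big).
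\]
So $\psi(y)$ is negative definite and vanishes at $\xi=0$. Schoenberg's theorem gives the claim on $e^{-s\psi(y)}$.
\end{proof}

\begin{lem}\label{bounds}
The following estimates hold with absolute constants.
\begin{itemize}
\item[(i)] $|\psi(y)|\ge c/\rho(y)$.
\item[(ii)] If $|y-z|\le\rho(z)/2$, then
\[
\Big|\frac{|y-z|}{S(y,z)}-1\Big|+|R(y,z)-1|\le C\Big(\frac{|y-z|}{\rho(z)}\Big)^{1/2}.
\]
\item[(iii)] If $0<r\le H$ and $E=\{z:|z-y|\ge H,\ \rho(z)\le r\}$, then
\[
\int_E|S(y,z)|^{-1}dz\le Cr/H .
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Apply Lemma \ref{lower} to $P(\cdot,y)$ and use \eqref{Repsi}.

(ii) The bound for $S$ follows from Lemma \ref{formula} and \eqref{mono}. Let $\rho=\rho(z)$ and let $J$ be the interval of length $\rho/2$ which has $y$ as an endpoint and contains $z$ in its closure. Then $J\subset I(z,\rho)$, so $|\xi|_J\le\eps$. For $v=P(\cdot,y)$ we have $|v|\le1$, and Lemma \ref{formula} gives $|\sigma|\le C/\rho$ in $J$. Hence $\|v'\|_{L^2(J)}\le C\rho^{-1/2}$ and $|P(z,y)-1|\le C(|y-z|/\rho)^{1/2}$. The same argument, on the interval of length $\rho/2$ starting at $z$, applies to $P(y,z)$.

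(iii) By symmetry consider $z>y$, and put $v=S(y,\cdot)$. By \eqref{convex}, $|v|$ is increasing, and $|v(z)|\ge z-y$ by Proposition \ref{green}. For $z\in E$, Lemma \ref{lower} applied to $v/v(z)$ gives, for $s\ge z+r$,
\[
(|v|^2)'(s)\ge2\int_{z-r}^{z+r}\big(|v'|^2+q|v|^2\big)\ge\frac{2c}{r}|v(z)|^2.
\]
Thus $|v(z+2r)|^2\ge(1+2c)|v(z)|^2$. The decreasing function $g=1/|v|$ therefore satisfies $g(z)\le C(g(z)-g(z+2r))$ on $E$. The integral of this difference over $(y+H,\infty)$ is at most $\int_{y+H}^{y+H+2r}g\le2r/H$.
\end{proof}

\section{Multipliers}

We identify a function $m(y,\xi)$ with the operator $\hat f\mapsto m\hat f$, and a kernel $k(y,z,\xi)$ with the operator $\hat f\mapsto\int k(y,z,\xi)\hat f(\xi,z)\,dz$. If $m$ or $k$ is the Fourier transform in $x$ of positive measures, the operator is positive.

Let $I_j(y)$ be the dyadic interval of length $2^j$ containing $y$, and let $\E_j$ be the operator of averaging over these intervals in the variable $y$. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,\eps/2]$ and to $0$ on $[\eps,\infty)$. Put
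\[
\chi_j(y,\xi)=\chi\big(|\xi|_{3I_j(y)}\big),\qquad\Delta_j=\chi_j-\chi_{j+1},\qquad\tilde\Delta_j=\sum_{|i-j|\le2}\Delta_i .
\]
Note that $\Delta_j$ is constant in $y$ on dyadic intervals of length $2^j$.

By \eqref{mono}, Lemma \ref{LP} applies for each $y$ to the norms $|\xi|_{3I_j(y)}$. We write $\mathcal K_j$ for convolution in $x$ with the corresponding kernel $K_j$. Integrating in $y$, we see that $\sup_j\mathcal K_j|f|$ is bounded on $L^r$, that $(\mathcal K_j)$, $(\chi_j)$, $(\Delta_j)$ are regular, and that
\begin{equation}\label{LPeq}
\tilde\Delta_j\Delta_j=\Delta_j,\qquad C^{-1}\|f\|_r\le\|(\Delta_jf)\|_r\le C\|f\|_r\quad(f\in L^2,\ 1<r<\infty).
\end{equation}
We have $I(y,2^j)\subset3I_j(y)$ and $3I_{j+1}(y)\subset I(y,2^{j+2})$. With \eqref{mono} this gives
\begin{equation}\label{supp}
\Delta_j=\Pi_j\Delta_j,\qquad\text{where }\Pi_j=1_{\{2^j\le\rho(y,\xi)\le2^{j+4}\}} .
\end{equation}

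\begin{lem}\label{Theta}
The sequence $\Theta_j=2^{-j}\Delta_j\psi^{-1}$ is regular.
\end{lem}
\begin{proof}
Take $0\le\varphi\in C_c^\infty((1/2,2))$ with $\sum_k\varphi(2^{-k}s)=1$ for $s>0$, and put
\[
M_k=2^{-k}\int_0^\infty\varphi(2^{-k}s)\,e^{-s\psi}\,ds,\qquad\text{so that}\quad\Theta_j=\sum_{a\in\mathbb Z}2^a\Delta_jM_{j+a}.
\]
For each $y$, the operators $e^{-s\psi(y)}$ form a convolution semigroup of probability measures, and $M_k$ is dominated by a constant times its mean over $0<s<2^{k+1}$. The same is true of the adjoints. By the maximal ergodic theorem and Lemma \ref{positive}, $(M_k)$ is regular.

Integration by parts gives $|M_k|\le C_m(2^k|\psi|)^{-m}$ for every $m$. By \eqref{supp} and Lemma \ref{bounds}(i), $\|\Delta_jM_{j+a}\|_{L^2\to L^2}\le C_m2^{-ma}$. For given $r$ choose $m$ large. By Lemma \ref{positive}(ii), the norm of $(\Delta_jM_{j+a})_j$ on $L^r(\ell^2)$ is at most $C\min\{1,4^{-a}\}$. The series in $a$ converges.
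\end{proof}

Let $\Gamma_k$ be the restriction of the kernel $\Gamma$ to the set $E_k=\{2^k\le|y-z|<2^{k+1}\}$.

\begin{lem}\label{Gamma}
The sequence $(\Gamma_k)$ is regular, and
\[
\|\Gamma_k\Pi_l\|_{L^2\to L^2}+\|\Pi_l\Gamma_k\|_{L^2\to L^2}\le C2^{-|k-l|/2}.
\]
\end{lem}
\begin{proof}
Let $\mu_k$ be either of the kernels $1_{E_k}/S$ and $1_{E_k}R/S$, whose difference is $\Gamma_k$. By Proposition \ref{green}, the operators $\mu_k$ are positive and uniformly bounded on $L^1$ and $L^\infty$. Let $A_k$ have kernel $1_{E_k}/|y-z|$, and put $\tau_k=\mu_k-A_k\chi_k$. We claim that
\begin{equation}\label{tau}
\|\tau_k\Pi_l\|_{L^2\to L^2}\le C2^{-|k-l|/2}.
\end{equation}
Fix $\xi$ and use Schur's test. If $l\ge k+4$, then $\chi_k=1$ on the support of $\Pi_l$, and Lemma \ref{bounds}(ii) gives the claim. If $l\le k-5$, then $\chi_k=0$ there. The kernel of $\mu_k\Pi_l$ then has integral at most $C2^{l-k}$ in $z$, by Lemma \ref{bounds}(iii), and at most $C$ in $y$. The remaining cases are trivial. Subtracting the two instances of \eqref{tau} gives the bound for $\Gamma_k\Pi_l$. The other bound follows because $\Gamma_k$ is a symmetric kernel.

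The sequence $(A_k\chi_k)$ is regular. Its maximal operator is bounded on every $L^r$, being dominated by the Hardy--Littlewood maximal function in $y$ of $\sup_j\mathcal K_j|f|$. For $f\ge0$,
\begin{equation}\label{boot}
\sup_k\mu_kf\le\sup_k|A_k\chi_kf|+\sum_{a\in\mathbb Z}S_af,\qquad S_af=\Big(\sum_k|\tau_k\Delta_{k+a}f|^2\Big)^{1/2}.
\end{equation}
By \eqref{tau} and \eqref{supp}, $\|S_af\|_2\le C2^{-|a|/2}\|f\|_2$. So $\sup_k\mu_k$ is bounded on $L^2$.

Suppose that it is bounded on $L^s$, where $1<s\le2$, and let $2/r=1+1/s$. By Lemma \ref{positive}(i), $(\mu_k)$ is bounded on $L^r(\ell^2)$, and hence so is $(\tau_k)$. By \eqref{LPeq}, $\|S_af\|_r\le C\|f\|_r$ uniformly in $a$. Interpolating with the $L^2$ bound and summing in \eqref{boot}, we find that $\sup_k\mu_k$ is bounded on $L^{s_1}$ for all $r<s_1\le2$. Iteration reaches every exponent greater than $1$.

The adjoint of $\mu_k$ is the same operator for $-b$. By Lemma \ref{positive}(i), $(\mu_k)$ is regular.
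\end{proof}

The next estimate requires no hypothesis on $b$.

\begin{prop}\label{hardy}
Let $1<r<\infty$. For every finite sequence $(f_l)$ in $L^2\cap L^r$,
\[
\Big\|\Big(\sum_l2^{-j-l}\Delta_jG\Delta_lf_l\Big)_j\Big\|_r\le C\|(f_l)\|_r .
\]
\end{prop}
\begin{proof}
By Proposition \ref{green} and \eqref{LPeq},
\[
2^{-j-l}\Delta_jG\Delta_l=\Theta_j\Big(\sum_k\tilde\Delta_j\Gamma_k\tilde\Delta_l\Big)\Theta_l .
\]
Write $k=j+a$ and $l=k+d$. For fixed $a,d$, the sequence $(\tilde\Delta_j\Gamma_{j+a}\tilde\Delta_{j+a+d})_j$ is regular, uniformly in $a,d$. By Lemma \ref{Gamma} and \eqref{supp}, its terms have norm at most $C2^{-(|a|+|d|)/4}$ in $L^2$. By Lemma \ref{positive}(ii), its norms on $L^r(\ell^2)$ are summable in $a$ and $d$. Lemma \ref{Theta} completes the proof.
\end{proof}

\section{The operator $\mathcal L$ in $L^p$}\label{Lp}

Let $\mathcal L$ be given by \eqref{defL}. For $F=(F_x,F_0)$, with values in $\C^N\times\C$, put
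\[
Du=(Q^{1/2}\nabla_xu,\,D_yu),\qquad\Div F=\operatorname{div}_x(Q^{1/2}F_x)+D_yF_0 .
\]
Let $\lambda>0$ and $F,h\in L^2$, and apply Proposition \ref{L2} with $q=\lambda+Q\xi\cdot\xi$. It follows that
\begin{equation}\label{eq}
(\lambda+\mathcal L)u=\Div F+h
\end{equation}
has exactly one distributional solution with $u,Du\in L^2$, which we call the \emph{finite energy solution}. The drift term makes sense because $u$ is continuous in $y$ with values in $L^2(\R^N)$. We have
\begin{equation}\label{energy}
\lambda\|u\|_2^2+\|Du\|_2^2\le\|F\|_2^2+\lambda^{-1}\|h\|_2^2 .
\end{equation}
When $Q$ is positive definite we may also take $\lambda=0$, provided the data are \emph{admissible}. By this we mean that they lie in $L^2$ and that their Fourier transforms vanish for $\xi$ outside a compact subset of $\R^N\setminus\{0\}$.

For $p\ge2$ we say that $b$ satisfies $(RH_p)$ if there is $K$ such that
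\[
\av{\xi\cdot W-c}_{p,I}\le K\av{\xi\cdot W-c}_{2,3I}\qquad\text{for all }\xi\in\R^N,\ c\in\R\text{ and all }I.
\]
Condition $(RH_2)$ always holds.

\subsection{Sufficiency}

\begin{prop}\label{local}
Let $Q$ be positive definite, and let $b$ satisfy $(RH_s)$ for some $2\le s<\infty$. Let $\mathcal Lu=\Div F+h$ with admissible data. For $1<r<\infty$,
\begin{equation}\label{tang}
\|Q^{1/2}\nabla_xu\|_r\le C\|(2^{-j}\Delta_ju)\|_r .
\end{equation}
If $s'<r<s$, or if $1<r<s$ and $F=0$, then
\[
\|Du\|_r\le C\big(\|(2^{-j}\Delta_ju)\|_r+\|(2^j\Delta_jh)\|_r+\|F\|_r\big).
\]
\end{prop}
\begin{proof}
For $y\in I=I_j(y)$ put
\[
\omega_j(y)=1+|I|\sup_{|\xi|_{3I}\le1}|\xi\cdot(W(y)-W_I)| .
\]
Let $e_1,\dots,e_N$ be orthonormal for $|\cdot|_{3I}$. Then $\omega_j\le1+|I|\sum_i|e_i\cdot(W-W_I)|$ on $I$, and
\[
\av{e_i\cdot(W-W_I)}_{s,I}\le2\av{e_i\cdot(W-W_{3I})}_{s,I}\le2K\av{e_i\cdot(W-W_{3I})}_{2,3I}\le K/|I| .
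\]
Hence $\E_j\omega_j^s\le C$.

On the ball $\{|\xi|_{3I}<4\eps\}$ of $\C^N$, the holomorphic functions $2^jQ^{1/2}\xi$ and $2^jw_I(y)/\omega_j(y)$ are bounded by $1$. Since $\Delta_j=\chi(|\xi|_{3I}/2)\Delta_j$, Lemma \ref{LP}(ii) gives
\[
|\Delta_jQ^{1/2}\nabla_xu|\le C\,\mathcal K_j|2^{-j}\Delta_ju|.
\]
With \eqref{LPeq} this proves \eqref{tang}.

The function $v=\hat u(\xi,\cdot)$ solves $Lv=\hat F_0'+\hat h+iQ^{1/2}\xi\cdot\hat F_x$, and $v'+\hat F_0=\sigma+iw_Iv$. Express $v(y)$ and $\sigma(y)$ by Lemma \ref{formula} on $I$, and multiply by $\Delta_j$, which does not depend on $y\in I$. Lemma \ref{LP}(ii) again gives
\[
|\Delta_j(D_yu+F_0)|\le C\,\omega_j\E_j\mathcal K_j\big(2^{-j}|\Delta_ju|+2^j|\Delta_jh|+|\Delta_jF_x|+\omega_j|\Delta_jF_0|\big).
\]
The operator $\mathcal K_j$ commutes with $\omega_j$, and $\E_j=\E_j^2$. The conclusion follows from Lemma \ref{weights} and \eqref{LPeq}.
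\end{proof}

\begin{teo}\label{suff}
Let $Q\ge0$, $\lambda>0$, $1<p<\infty$ and $F,h\in L^2\cap L^p$. Let $u$ be the finite energy solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $b$ satisfies $(RH_{p^*})$, then, with $C=C(N,p,K)$,
\[
\lambda^{1/2}\|u\|_p+\|Du\|_p\le C\big(\|F\|_p+\lambda^{-1/2}\|h\|_p\big).
\]
\item[(ii)] If $p\ge2$, the same bound holds for $\|Q^{1/2}\nabla_xu\|_p$ for every $b$, with $C=C(N,p)$.
\end{itemize}
\end{teo}
\begin{proof}
By \eqref{energy} we may assume $p\ne2$. In case (i), Gehring's lemma shows that $b$ satisfies $(RH_s)$ for some $s>p^*$. In case (ii) we take $s=2$. In both cases $p'<s$.

Suppose first that $Q$ is positive definite and that $\mathcal Lu=\Div F$ with $F$ admissible. Let $(f_l)$ be a finite sequence of admissible functions in $L^{p'}$. Put $g=\sum_l2^{-l}\Delta_lf_l$ and solve $\mathcal L^*v=g$. The operator $\mathcal L^*$ is obtained by changing $b$ into $-b$, which affects neither $\Delta_j$ nor $(RH_s)$. By Proposition \ref{hardy} and the regularity of $(\Delta_j)$,
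\[
\|(2^{-j}\Delta_jv)\|_{p'}+\|(2^j\Delta_jg)\|_{p'}\le C\|(f_l)\|_{p'} .
\]
Proposition \ref{local} then gives $\|Dv\|_{p'}\le C\|(f_l)\|_{p'}$. On the other hand, by Proposition \ref{L2},
\[
\sum_l\langle2^{-l}\Delta_lu,f_l\rangle=\langle u,g\rangle=-\langle F,Dv\rangle .
\]
Admissible functions are dense, so $\|(2^{-l}\Delta_lu)\|_p\le C\|F\|_p$. A second use of Proposition \ref{local} bounds $\|Q^{1/2}\nabla_xu\|_p$ by $C\|F\|_p$ in both cases, and $\|Du\|_p$ in case (i). By density, these bounds hold for the multiplier $F\mapsto Du$ on all of $L^2\cap L^p$.

For the general case add a variable $x_0$, and apply what we have proved to the drift $(0,b)$ and the matrix $\operatorname{diag}(1,Q+\delta\,\mathrm{Id})$, where $\delta>0$. By Proposition \ref{L2} and Lemma \ref{deLeeuw}, the multiplier can be restricted to $\xi_0=\lambda^{1/2}$. This gives the assertions for $Q+\delta\,\mathrm{Id}$. As $\delta\to0$, the solutions and their gradients $Du$ converge weakly in $L^2$, again by Proposition \ref{L2}.
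\end{proof}

\subsection{Necessity}

\begin{teo}\label{nec}
Let $1<p<\infty$. Assume that for all $q>0$, $\xi\in\R^N$ and $F\in L^2\cap L^p(\R)$, the solution of $L_{q,\xi}v=F'$ satisfies $\|v'\|_p\le C_0\|F\|_p$. Then $b$ satisfies $(RH_{p^*})$.
\end{teo}
\begin{proof}
By duality we may assume $p\ge2$. The hypothesis and the conclusion are invariant under affine changes of $y$, so let $I=(-1,1)$. Put $w=w_{3I}$. It suffices to prove that $\|w\|_{L^p(I)}\le C\|w\|_{L^2(3I)}$, because both $\av{w}_{2,3I}$ and $|\xi\cdot W_{3I}-c|$ are at most $\av{\xi\cdot W-c}_{2,3I}$. We may assume $w\ne0$ on $3I$ and normalize $\xi$ so that $\|w\|_{L^2(3I)}=\delta$, a small absolute constant.

Take $q=1$. Let $(v,\sigma)$ solve the homogeneous system \eqref{system} on $3I$, with $v(0)=1$ and $\sigma(0)=0$. By Gronwall's lemma, $|v-\cosh|+|\sigma-\sinh|\le C\delta$. In particular $|v|\ge1/2$.

Fix $\eta_0\in C_c^\infty(3I)$ equal to $1$ on $I$, and a nonzero $\theta\in C_c^\infty((1,3))$ with $\theta\ge0$. We have $\int\theta''\cosh=\int\theta\cosh>0$. For small $\delta$ there is therefore $t\in\C$, $|t|\le C$, such that $\eta=\eta_0+t\theta$ satisfies $\int\eta''v=0$. Then
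\[
L(\eta v)=F',\qquad F(y)=-2\eta'(y)v(y)+\int_{-3}^y\eta''v,
\]
where $F$ is supported in $3I$ and $|F|\le C$. The hypothesis gives $\|v'\|_{L^p(I)}\le CC_0$. Since $iwv=v'-\sigma$, we conclude that
\[
\|w\|_{L^p(I)}\le C(1+C_0)=C(1+C_0)\delta^{-1}\|w\|_{L^2(3I)}.\qedhere
\]
\end{proof}

\section{Consequences for shear flows and Kolmogorov operators}

\begin{teo}\label{main}
Statements (i), (ii) and (iii) of the theorem in the Introduction are equivalent. When they hold, $C$ can be chosen to depend only on $n,p,K$. Moreover, for $p\ge2$ and every $U$, the solution in (i) satisfies $\nu\|\nabla_xu\|_p\le C(n,p)\|F\|_p$.
\end{teo}
\begin{proof}
Take $N=n+1$, with tangential variables $(t,x)$. Then $\mathcal A=\mathcal L$ for $b=(1,U)$ and $Q=0$. Also $\nu^{-1}\mathcal A_\nu=\mathcal L$ for $b=\nu^{-1}(1,U)$ and $Q=\operatorname{diag}(0,\mathrm{Id})$. In both cases $(RH_{p^*})$ is exactly \eqref{RHpar}. Theorem \ref{suff} shows that (iii) implies (i) and (ii), and gives the last assertion.

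Assume (ii). Restricting the multiplier to a single frequency, by Lemma \ref{deLeeuw}, we obtain the hypothesis of Theorem \ref{nec} for $b=(1,U)$. Hence (iii) holds.

Assume (i). The same restriction, at the frequency $\nu(\tau,\xi)$, gives the one-dimensional estimate for the potential $\lambda/\nu+\nu^2|\xi|^2+i(\tau+\xi\cdot U)$. For fixed $(\tau,\xi)$, its real part can be made equal to any $q>0$ by choosing $\nu$ small and then $\lambda$. Theorem \ref{nec} applies again.
\end{proof}

A Neumann series gives an estimate of Meyers type, uniform in the diffusivity.

\begin{cor}
Assume that \eqref{RHpar} holds with some exponent $p_0>2$. Let $a(t,x,y)$ be a measurable matrix with $|a|\le\Lambda$ and $\operatorname{Re}(a\zeta\cdot\bar\zeta)\ge|\zeta|^2$. There are $\delta,C>0$, depending only on $n,p_0,K,\Lambda$, with the following property. If $|1/p-1/2|<\delta$, $\nu,\lambda>0$ and $F\in L^2\cap L^p$, then
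\[
\lambda u+D_tu+U(y)\cdot\nabla_xu-\nu\operatorname{div}(a\nabla u)=\operatorname{div}F
\]
has a unique solution with $u,\nabla u\in L^2$, and $\nu\|\nabla u\|_p\le C\|F\|_p$.
\end{cor}
\begin{proof}
Let $\nu_1=\nu\Lambda^2$ and $T=\nu_1\nabla(\lambda+\mathcal A_{\nu_1})^{-1}\operatorname{div}$. In terms of $X=\nu_1\nabla u$ the equation reads $X=T(F+(\Lambda^{-2}a-\mathrm{Id})X)$, and $|\Lambda^{-2}a-\mathrm{Id}|^2\le1-\Lambda^{-2}$. The operator $T$ is a contraction in $L^2$ and is bounded in $L^{p_0}$ and $L^{p_0'}$. By interpolation, its norm in $L^p$ is as close to $1$ as we wish for $p$ near $2$. The Neumann series then converges in $L^2\cap L^p$.
\end{proof}

We end with examples. Affine functions satisfy $\sup_I|\ell|\le C\av{\ell}_{2,3I}$, so \eqref{RHpar} is equivalent to
\begin{equation}\label{osc}
\inf_\ell\av{\xi\cdot\Psi-\ell}_{p^*,I}\le K'\inf_\ell\av{\xi\cdot\Psi-\ell}_{2,3I}.
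\end{equation}

\begin{prop}\label{good}
Condition \eqref{RHpar} holds for every $1<p<\infty$ in each of the following cases.
\begin{itemize}
\item[(i)] $n=1$ and the distribution $U^{(k)}$ has constant sign for some $k\ge1$. Here $K$ depends only on $k$.
\item[(ii)] The components of $U$ are exponential polynomials.
\item[(iii)] $n=1$ and $U$ is periodic and real analytic.
\item[(iv)] $n=1$ and $U(y)=\sum_{k\ge1}3^{-\alpha k}\sin(3^ky)$, where $0<\alpha<1$.
\end{itemize}
\end{prop}
\begin{proof}
Let $f=\xi\cdot\Psi-\ell$. In cases (i) and (ii) we show that, for some $m$ and all $h>0$,
\begin{equation}\label{nodes}
|f(y)|\le C\sum_{0<|i|\le m}|f(y+ih)| .
\end{equation}
Averaging over $0<h<|I|/m$ then gives $\sup_I|f|\le C\av{f}_{1,3I}$.

In case (i) let $m=k+1$. The differences of $f$ of order $m$ have constant sign. Taking $y$ as the last node, and then as the last but one, we bound $f(y)$ from both sides. Only the sign of $U^{(k)}$ on $3I$ is used.

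In case (ii), $f$ lies in a translation invariant space of fixed dimension $m$. The functions $f(\cdot+ih)$, $0\le i\le m$, are therefore linearly dependent. Solving for the term with the largest coefficient and translating gives \eqref{nodes}. Sharper inequalities of this kind are in \cite{BE}.

(iii) We may assume that $U$ is not constant. By compactness there are $r_0,k_0$ such that, if $|I|\le r_0$, one of $U',\dots,U^{(k_0)}$ has constant sign on $3I$. For these intervals the argument for (i) applies. For $|I|>r_0$ and $\xi=1$, the left side of \eqref{osc} is bounded, since $\Psi$ is periodic up to a linear function. The right side is bounded below, since $\Psi$ is affine on no interval.

(iv) As $U\in C^\alpha$, the left side of \eqref{osc} with $\xi=1$ is at most $C|I|^{1+\alpha}$. By \cite[Section 5]{Wei}, $\inf_\ell\int_I|\Psi-\ell|^2\ge c|I|^{2\alpha+3}$ for $|I|\le1$. Larger intervals are treated as in (iii).
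\end{proof}

\begin{prop}
Let $n=1$.
\begin{itemize}
\item[(i)] If $0\ne U\in C_c^\infty(\R)$ and $\int U=0$, then \eqref{RHpar} fails for every $p\ne2$.
\item[(ii)] There is a periodic $U\in C^\infty(\R)$ for which \eqref{RHpar} fails for every $p\ne2$.
\item[(iii)] If $\Psi=(1+y^2)^{-\beta/2}$ and $0<\beta<1/2$, then \eqref{RHpar} holds if and only if $\beta<1/p<1-\beta$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume $p\ge2$.

(i) Choose $\Psi$ with compact support and $I=(-r,r)$. For large $r$ the quotient $\av{\Psi}_{p,I}/\av{\Psi}_{2,3I}$ equals $cr^{1/2-1/p}$.

(ii) Let $0\ne\varphi\in C_c^\infty((-\frac1{20},\frac1{20}))$, and extend
\[
\Psi(y)=\sum_{k\ge1}e^{-k^2}\varphi\big(4^k(y-2^{-k})\big),\qquad0\le y\le1,
\]
with period $1$. This function is smooth. On $I=I(2^{-k},2^{-k}/20)$ the same quotient equals $c\,2^{k(1/2-1/p)}$.

(iii) The functions $r^\beta\Psi(ry)$ increase to $|y|^{-\beta}$ as $r\to\infty$. If $\beta p\ge1$, the quotient on $(-r,r)$ is therefore unbounded.

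Let $\beta p<1$. Since $\Psi''>0$ for $|y|\ge1$, the argument for Proposition \ref{good}(i) covers the intervals for which $3I$ does not meet $[-1,1]$. Among the other intervals, those of bounded length are handled by analyticity and compactness, as in Proposition \ref{good}(iii). For the long ones, note that the above convergence holds in $L^p_{loc}$ and that the limit is affine on no interval. Hence both infima in \eqref{osc} are comparable to $|I|^{-\beta}$.
\end{proof}

\appendix
\section{Vector-valued harmonic analysis}

We use the following classical results.
\begin{itemize}
\item The maximal ergodic theorem \cite[VIII.7]{DS}. If $(T_s)$ is a semigroup of contractions on $L^1$ and $L^\infty$, strongly continuous on $L^1$, then $\sup_t|t^{-1}\int_0^tT_sf\,ds|$ is bounded on $L^r$, $1<r<\infty$, with a constant depending only on $r$.
\item Gehring's lemma \cite[Chapter V]{Gia}. If $p>2$ and $\av{f}_{p,I}\le K\av{f}_{2,3I}$ for all $I$, then the same holds with some $s>p$ and $K_1$ in place of $p$ and $K$. Both depend only on $p$ and $K$.
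\item Burkholder's square function inequality for martingales, and Stein's inequality \cite{Stein}. The latter states that $(f_j)\mapsto(\E_jf_j)$ is bounded on $L^r(\ell^m)$ for $1<r<\infty$ and $1\le m\le\infty$.
\end{itemize}

\begin{lem}\label{positive}
(i) Let $T_j$ be positive operators, uniformly bounded on $L^1$. If $\sup_jT_j|f|$ is bounded on $L^s$, then $(T_j)$ is bounded on $L^r(\ell^2)$, where $2/r=1+1/s$. If these hypotheses hold for all $1<s<\infty$, for both $(T_j)$ and $(T_j^*)$, with constants depending only on $N,s$, then $(T_j)$ is regular.

(ii) If $(T_j)$ is regular and $\|T_j\|_{L^2\to L^2}\le\delta$ for all $j$, then its norm on $L^r(\ell^2)$ is at most $C\delta^\theta$, where $\theta=\theta(r)>0$.
\end{lem}
\begin{proof}
For (i), interpolate between $L^1(\ell^1)$ and $L^s(\ell^\infty)$, and use duality. For (ii), interpolate between $L^2(\ell^2)$ and $L^{r_1}(\ell^2)$, with $r_1$ farther from $2$ than $r$.
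\end{proof}

\begin{lem}\label{LP}
Let $|\xi|_j=|B_j\xi|$, $j\in\mathbb Z$, where the matrices $B_j$ are symmetric positive definite and $2|\xi|_j^2\le|\xi|_{j+1}^2$. Put
\[
K_j(x)=(\det B_j)^{-1}(1+|B_j^{-1}x|)^{-N-1},\qquad\Delta_j=\chi(|\xi|_j)-\chi(|\xi|_{j+1}).
\]
The following hold with constants depending only on $N$ and $r\in(1,\infty)$.
\begin{itemize}
\item[(i)] $\sup_jK_j*|f|$ is bounded on $L^r(\R^N)$, and the convolutions with $K_j$ form a regular sequence.
\item[(ii)] If $m$ is holomorphic and $|m|\le1$ in $\{\xi\in\C^N:|\xi|_j<4\eps\}$, then the kernel of $m(\xi)\chi(|\xi|_j/2)$ is bounded by $CK_j$. So is the kernel of $\chi(|\xi|_j)$.
\item[(iii)] $\Delta_i\Delta_j=0$ for $|i-j|>2$, and $\|(\Delta_jf)\|_r$ is comparable to $\|f\|_r$ for $f\in L^2$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The ellipsoids $\{|B_j^{-1}x|<1\}$ are nested. Vitali's covering argument shows that the maximal operator over their translates has weak type $(1,1)$ with constant $3^N$. The same holds for every fixed dilate of the family. Summing over dyadic dilates gives the maximal bound, and Lemma \ref{positive} gives regularity.

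(ii) Change variables so that $B_j=\mathrm{Id}$, use Cauchy's estimates and integrate by parts.

(iii) On the support of $\Delta_j$ we have $|\xi|_j\le\eps$ and $|\xi|_{j+1}\ge\eps/2$. This gives the first claim.

Let $H_j$ be the multiplier $e^{-|\xi|_j^2}$. We use Rota's dilation, see \cite{Stein}. For $j$ in a finite range, let $Z_j$ be centred Gaussian vectors on a probability space $\Omega$, with independent increments, covariance $B_j^2$ and law $\gamma_j$. On $\R^N\times\Omega$, the conditional expectation of $f(x)$ given $\{x+Z_i:i\ge j\}$ is $(\gamma_j*f)(x+Z_j)$. Its mean over $\Omega$ is $H_jf(x)$. The inequalities of Burkholder and Jensen give
\[
\|((H_j-H_{j+1})f)\|_r\le C\|f\|_r .
\]
By (i) and (ii), the operators $f\mapsto(\Delta_j(H_{j+a}-H_{j+a+1})f)_j$ are therefore bounded from $L^r$ to $L^r(\ell^2)$, uniformly in $a\in\mathbb Z$. For $r=2$ their norms are at most $C2^{-|a|}$, by Plancherel's theorem and the support property of $\Delta_j$. Interpolating and summing in $a$, we get $\|(\Delta_jf)\|_r\le C\|f\|_r$. The reverse inequality follows by duality from $\sum_{|i-j|\le2}\Delta_i\Delta_j=1$.
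\end{proof}

\begin{lem}\label{weights}
Let $2\le s<\infty$, $\omega_j\ge0$ and $\E_j\omega_j^s\le C$. Then $(f_j)\mapsto(\E_j(\omega_jf_j))$ is bounded on $L^r(\ell^2)$ for $s'<r<\infty$, and $(f_j)\mapsto(\omega_j\E_jf_j)$ is bounded on $L^r(\ell^2)$ for $1<r<s$.
\end{lem}
\begin{proof}
We have $|\E_j(\omega_jf_j)|\le C(\E_j|f_j|^{s'})^{1/s'}$. Apply Stein's inequality in $L^{r/s'}(\ell^{2/s'})$. The second statement is dual to the first.
\end{proof}

The last lemma is a version of de Leeuw's restriction theorem \cite{dL}.

\begin{lem}\label{deLeeuw}
Let $m\ge1$ and $N\ge0$. Let $M$ be a bounded function on $\R^m\times\R^N$ whose values are operators on $L^2(\R;\C^d)$, weakly continuous at the points of $\{\eta\}\times\R^N$. If the multiplier $M$ has norm $A$ on $L^p(\R^{m+N+1})$, then $M(\eta,\cdot)$ has norm at most $C(m,p)A$ on $L^p(\R^{N+1})$.
\end{lem}
\begin{proof}
Let $\phi$ be a Gaussian on $\R^m$. Apply $M$ to $\delta^{m/p}e^{i\eta\cdot x_0}\phi(\delta x_0)f$ and pair the result with $\delta^{m/p'}e^{i\eta\cdot x_0}\phi(\delta x_0)g$. By Plancherel's theorem and dominated convergence, the pairing tends to $\|\phi\|_2^2\langle M(\eta,\cdot)f,g\rangle$ as $\delta\to0$. Its modulus is at most $A\|\phi\|_p\|\phi\|_{p'}\|f\|_p\|g\|_{p'}$.
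\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} P. Auscher, L. Niebel, Kinetic Sobolev spaces, arXiv:2603.17491.
\bibitem{BE} P. Borwein, T. Erd\'elyi, Nikolskii-type inequalities for shift invariant function spaces, Proc. Amer. Math. Soc. 134 (2006).
\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators, Math. Z. 266 (2010), 789--816.
\bibitem{CCVWW} A. Carbery, M. Christ, J. Vance, S. Wainger, D. Watson, Operators associated to flat plane curves: $L^p$ estimates via dilation methods, Duke Math. J. 59 (1989), 675--700.
\bibitem{CZ} Z.-Q. Chen, X. Zhang, $L^p$-maximal hypoelliptic regularity of nonlocal kinetic Fokker--Planck operators, arXiv:1608.05502.
\bibitem{dL} K. de Leeuw, On $L_p$ multipliers, Ann. of Math. 81 (1965), 364--379.
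\bibitem{DY} H. Dong, T. Yastrzhembskiy, Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in divergence form, arXiv:2206.03370.
\bibitem{DS} N. Dunford, J. T. Schwartz, Linear Operators, Part I, Interscience, 1958.
\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, Invent. Math. 84 (1986), 541--561.
\bibitem{FP} J. F\"oldes, T. Phan, On higher integrability estimates for elliptic equations with singular coefficients, arXiv:1804.03180.
\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
\bibitem{HMP} L. Huang, S. Menozzi, E. Priola, $L^p$ estimates for degenerate non-local Kolmogorov operators, arXiv:1607.08718.
\bibitem{IM} K. It\^o, H. P. McKean, Diffusion Processes and their Sample Paths, Springer, 1965.
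\bibitem{KV} D. Kinzebulatov, R. Vafadar, On divergence-free (form-bounded type) drifts, arXiv:2209.04537.
\bibitem{Men} S. Menozzi, Martingale problems for some degenerate Kolmogorov equations, arXiv:1404.0461.
\bibitem{MNS} G. Metafune, L. Negro, C. Spina, Regularity theory for parabolic operators in the half-space with boundary degeneracy, arXiv preprint, 2023.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Differentiation in lacunary directions, Proc. Nat. Acad. Sci. USA 75 (1978), 1060--1062.
\bibitem{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta Math. 137 (1976), 247--320.
\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, Ann. Inst. Fourier 45 (1995), 513--546.
\bibitem{Stein} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood--Paley Theory, Princeton University Press, 1970.
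\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, arXiv:1811.11904.
\bibitem{Zhu} Y. Zhu, Velocity averaging and H\"older regularity for kinetic Fokker--Planck equations with general transport operators and rough coefficients, arXiv:2010.03867.
\end{thebibliography}
\end{document}
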